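\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}{Open Problem}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{\bfseries The Node-Averaged Complexity of Locally Checkable Problems on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
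Balliu, Brandt, Kuhn, Olivetti, and Schmid proved that, on bounded-degree trees, every locally checkable labeling (LCL) problem with worst-case complexity $O(\log n)$ has node-averaged complexity $O(\log^* n)$ deterministically and $O(1)$ with randomization.

We determine exactly the minor-closed graph classes to which this theorem extends: they are the classes of bounded treewidth. On the bounded-degree graphs of any such class we obtain the same two optimal bounds, and we only need to assume that the worst-case complexity, deterministic or randomized, is $2^{o(\sqrt{\log n})}$. This covers all problems solvable in polylogarithmic time. On every other minor-closed class, there is an LCL problem with worst-case complexity $O(\log n)$ whose node-averaged complexity is $\Omega(\log n)$, even with randomization.
\end{abstract}

\section{Introduction}

A locally checkable labeling (LCL) problem asks for a labeling of a bounded-degree graph whose validity can be verified by inspecting all neighborhoods of some constant radius~\cite{NS95}. Colorings, maximal independent sets, and maximal matchings are typical examples. We study such problems in the \LOCAL{} model, where the nodes of the graph exchange messages of arbitrary size in synchronous rounds. The worst-case complexity of an algorithm is the time at which its last node stops. Its \emph{node-averaged} complexity is the mean of the stopping times, and this can be far smaller. On trees there are general theorems that say when this happens. We ask how far beyond trees they reach.

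\subparagraph{Previous results on node-averaged complexity.}
Feuilloley~\cite{Feu17} showed that coloring paths and cycles with $O(1)$ colors needs $\Omega(\log^* n)$ deterministic rounds even on average. Specific problems on larger graph classes were studied in~\cite{BT19,BGKO22}. Our starting point is the main theorem of Balliu, Brandt, Kuhn, Olivetti, and Schmid~\cite{BBKOS23}: on bounded-degree trees, an LCL with worst-case complexity $O(\log n)$ has deterministic node-averaged complexity $O(\log^* n)$. They also obtained randomized node-averaged complexity $O(1)$. In later work~\cite{BBKOS24}, the same authors found a gap between $\omega(1)$ and $(\log^* n)^{o(1)}$, and dense sets of complexities among the powers of $\log^* n$ and of $n$. All results of these two papers concern trees.

\subparagraph{LCL complexity beyond trees.}
The proof in~\cite{BBKOS23} relies on a normal form due to Chang and Pettie~\cite{CP19}: on trees, every problem with complexity $n^{o(1)}$ can be solved in $O(\log n)$ rounds along a rake-and-compress decomposition. Chang~\cite{Cha24} initiated the study of LCLs on arbitrary minor-closed classes. He showed that bounded pathwidth turns deterministic complexity $n^{o(1)}$ into $O(\log^* n)$, already in the worst case. He also conjectured that the classes of bounded treewidth and unbounded pathwidth have the same worst-case landscape as trees. To our knowledge this conjecture is open, and no analogue of the normal form is known even for treewidth two. Our results do not depend on the conjecture.

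\subsection{Our Contributions}

For a graph class $\calG$, let $\calG_\Delta$ consist of the graphs in $\calG$ with maximum degree at most the constant $\Delta$. Our main result is the following.

\begin{theorem}\label{thm:det}
Let $\calG$ be a minor-closed class of bounded treewidth. Let $\Pi$ be an LCL problem with deterministic or randomized worst-case complexity $2^{o(\sqrt{\log n})}$ on $\calG_\Delta$. Then $\Pi$ has deterministic node-averaged complexity $O(\log^* n)$ on $\calG_\Delta$.
\end{theorem}

The main theorem of~\cite{BBKOS23} is the case of forests and complexity $O(\log n)$. Further cases are cacti, outerplanar graphs, series-parallel graphs, and all graphs of treewidth at most $k$. The problem $\Pi$ need not be solvable outside $\calG$. By~\cite{Feu17}, the bound $O(\log^* n)$ is optimal as soon as $\calG$ contains all paths. Randomization removes the $\log^* n$ factor.

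\begin{theorem}\label{thm:rand}
Under the assumptions of Theorem~\ref{thm:det}, $\Pi$ has a randomized algorithm on $\calG_\Delta$ that never errs and has node-averaged complexity $O(1)$.
\end{theorem}

For example, a $(\Delta+1)$-edge coloring of a bounded-degree graph can be computed in polylogarithmic time~\cite{Ber22}. So can a $d$-coloring, for constant $d\ge3$, of a $K_{d+1}$-free graph with maximum average degree at most $d$~\cite{ABBE18}. Hence, on bounded-degree graphs of treewidth $k\ge2$, both $(\Delta+1)$-edge coloring and $2k$-coloring have node-averaged complexity $O(\log^* n)$ deterministically and $O(1)$ with randomization.

A good average costs little in the worst case.

\begin{theorem}\label{thm:worst}
Suppose in addition that $\Pi$ has deterministic complexity $O(\log^c n)$ on $\calG_\Delta$, where $c\ge1$. For every $\delta>0$, the algorithms of Theorems~\ref{thm:det} and~\ref{thm:rand} can be chosen so that all nodes stop within $O(\log^{c+\delta}n)$ rounds.
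\end{theorem}

Finally, the speedup fails completely on planar graphs.

\begin{theorem}\label{thm:lower}
There is an LCL problem with deterministic worst-case complexity $O(\log n)$ on all graphs of maximum degree $5$, and with randomized node-averaged complexity $\Omega(\log n)$ on planar graphs of maximum degree $5$.
\end{theorem}

A minor-closed class of unbounded treewidth contains every planar graph~\cite{RS86b}. Theorems~\ref{thm:det} and~\ref{thm:lower} therefore give a characterization.

\begin{corollary}
For a minor-closed class $\calG$, the following are equivalent.
\begin{enumerate}[nosep]
\item $\calG$ has bounded treewidth.
\item For every $\Delta$, every LCL with deterministic worst-case complexity $O(\log n)$ on $\calG_\Delta$ has deterministic node-averaged complexity $O(\log^* n)$ on $\calG_\Delta$.
\item For every $\Delta$, every such LCL has randomized node-averaged complexity $o(\log n)$ on $\calG_\Delta$.
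\end{enumerate}
\end{corollary}

We do not know whether the hypothesis of Theorem~\ref{thm:det} can be weakened to $n^{o(1)}$, as it can on trees.

\subsection{High-level Ideas and Challenges}

A tree decomposition cannot be computed locally. Already on a long cycle, some bags contain nodes that are very far apart. We therefore repeatedly partition the graph into connected clusters of at most $P$ vertices, for a large constant $P$, and replace each cluster by a few new vertices. One such phase must do three things.

\subparagraph{Keeping the instance solvable.}
Each new vertex carries a constraint on the labels of its edges. We only use constraints that have a small \emph{witness}: a graph fragment in which some outputs of the given algorithm $\calA$ have been fixed, and whose boundary labelings are exactly those that the constraint allows. Running $\calA$ on imaginary graphs, and pumping these graphs, is the method of Chang and Pettie~\cite{CP19}. Running it with a constant in place of $n$, and a distance coloring in place of identifiers, goes back to~\cite{CKP19}. Replacing fragments by small equivalent ones is standard for bounded treewidth~\cite{BH98,BFLPST16}. To keep degrees from growing over the phases, we contract only \emph{well-linked} sets, as Korhonen~\cite{Kor25} does for dynamic tree decompositions.

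\subparagraph{Letting most nodes stop.}
The algorithm of~\cite{BBKOS23} finishes a heavy subtree early by treating the path above it as a compress path. We apply this idea recursively to a tree-partition of a cluster. In an amortized sense, this reduces the number of waiting nodes by a factor of about $P^{\eps}$ per phase, where $\eps>0$ is a very small constant.

\subparagraph{Keeping communication cheap.}
If a new vertex stood for a whole cluster, the next phase could be $P$ times slower, which outweighs the gain of $P^\eps$. We must therefore split the constraint of a cluster into independent constraints, one for each group of nearby boundary edges. The algorithm $\calA$ can do this if the groups are far apart \emph{in the witness}.

Here lies the main difficulty, which has no counterpart on trees. When a fragment is pumped across a cut of several edges, the copies can create shortcuts between boundary edges, and these losses accumulate in the recursion. We show that the pumped part can be chosen so that every path through the copies either keeps almost all of its length or contains two long stretches. Distances in the witness then remain at least a fixed power of the true distances, apart from a loss that we can make small compared to $P^\eps$. The witnesses have size quasi-polynomial in the running time of $\calA$, which explains the hypothesis $2^{o(\sqrt{\log n})}$.

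\section{Road Map}

\subparagraph{Preliminaries.} Section~\ref{sec:prelim} fixes the model and lists the known results that we use.

\subparagraph{Witnesses.} Section~\ref{sec:witness} rewrites an LCL as an edge labeling problem and introduces witnesses.

\subparagraph{The deterministic algorithm.} Section~\ref{sec:alg} proves Theorem~\ref{thm:det}. Its core is Lemma~\ref{lem:pump}.

\subparagraph{Refinements.} Section~\ref{sec:refine} proves Theorems~\ref{thm:rand} and~\ref{thm:worst}.

\subparagraph{Limits.} Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{LCLs.}
An LCL problem $\Pi$ is given by finite sets of input and output labels for half-edges, a radius $r\ge1$, and a finite list of allowed labeled rooted graphs. The \emph{output} of a node is the tuple of output labels on its half-edges. A labeling is a solution if, for every node $v$, the subgraph induced by the radius-$r$ ball around $v$ is in the list.

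\subparagraph{The model.}
Nodes have unique identifiers from a known range $\{1,\dots,I\}$ with $I=n^{O(1)}$. A node that stops has fixed its output and sends no further messages. If $T_v$ is the stopping time of $v$, the node-averaged complexity is the maximum of $\frac1n\sum_v\mathbb{E}[T_v]$ over all $n$-node instances.

Worst-case complexity $T$ on $\calG_\Delta$ means that there is an algorithm which, given a number $N$, solves $\Pi$ in $T(N)$ rounds on every graph of $\calG_\Delta$ with at most $N$ nodes. A randomized algorithm may fail with probability $1/N$.

For trees, and for the class of all graphs of treewidth at most $k$, it is enough to have a deterministic algorithm for connected graphs with exactly $N$ nodes. Indeed, a component that is covered by one ball of radius $T(N)+r+1$ can be solved by brute force. In any other component, every such ball can be extended to a connected $N$-node instance by continuing one outgoing edge as a path, so the algorithm is correct at its center.

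\subparagraph{Derandomization.}
An LCL with randomized complexity $T(N)$ has deterministic complexity $(T(N)+1)\log^{O(1)}N$~\cite{GHK18,RG20}. The transformation fixes the random bits on the given instance, so it applies to every graph class. It preserves the bound $2^{o(\sqrt{\log N})}$.

Until the end of Section~\ref{sec:refine}, we therefore fix $\calG$, a bound $k\ge1$ on its treewidth, $\Delta\ge 2$, $\Pi$, and a \emph{deterministic} algorithm $\calA$ with running time $T(N)=2^{o(\sqrt{\log N})}$. We may assume that $\calA$ ignores port numbers, since it can order neighbors by identifier.

\subparagraph{Treewidth.}
Multigraphs have no loops, and their treewidth is that of the underlying simple graph. For a vertex set $X$, let $\partial X$ be the set of edges with exactly one end in $X$. We write $|H|$ for the number of vertices of $H$. We use two facts about graphs of treewidth at most $k$.
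\begin{itemize}
\item For any nonnegative vertex weights, the vertices can be partitioned into $A,Z,B$ so that $|Z|\le k+1$, no edge joins $A$ and $B$, and each of $A,B$ has at most $2/3$ of the weight~\cite{RS86a}.
\item If the maximum degree is $d\ge1$, there is a \emph{tree-partition} with bags of size $O(kd)$~\cite{DO95,Woo09}. This is a partition of the vertices into nonempty bags such that identifying the vertices of each bag, and deleting loops and repeated edges, gives a forest.
\end{itemize}
Throughout, let $K=6\Delta(k+1)$.

\begin{lemma}\label{lem:tp}
There is an integer $b\ge K$, depending only on $k$ and $\Delta$, with the following property. Let $H$ be a multigraph of treewidth at most $k$ and maximum degree at most $K$, and let $X$ be a connected vertex set. Then $H[X]$ has a rooted tree-partition in which every bag has at most $b$ vertices and meets at most $b$ edges of $H$. If $|\partial X|\le K$, the root bag can be chosen to contain all ends of $\partial X$ in $X$.
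\end{lemma}
\begin{proof}
Only the last claim needs an argument. Add a vertex adjacent to these ends, which increases treewidth and degrees by at most one. Take a tree-partition, merge the bag of the new vertex with all neighboring bags, make the result the root, and delete the new vertex.
\end{proof}

In particular, every bag is adjacent to at most $b$ other bags.

\section{Locally Checkable Labelings and Witnesses}\label{sec:witness}

\subsection{LCLs as Edge Labelings}

Our graphs may have short cycles, so we record the local structure explicitly. Give the half-edges at each node distinct port numbers from $\{1,\dots,\Delta\}$. The \emph{view} of $v$ is the isomorphism type of the subgraph induced by its radius-$r$ ball, rooted at $v$, with ports and inputs. A graph with ports and inputs, in which each node is annotated with a view, is \emph{admissible} if it is simple, belongs to $\calG_\Delta$, and all annotations are true. The input graph can be annotated in $O(1)$ rounds.

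A \emph{claim} for $v$ assigns an output to each node of its annotated view, in a way that $\Pi$ allows. An \emph{edge label} is a pair of claims, one for each end. There are finitely many edge labels. A node $v$ is \emph{satisfied} if the following conditions hold; they are void if $v$ has no edges.
\begin{itemize}
\item On the side of $v$, all edges at $v$ carry the same claim $\omega$ for $v$.
\item Let $p_1,\dots,p_j$, with $1\le j\le r$, be the ports taken by a walk from the root of $\omega$, and let $\omega'$ be the claim at the other end of port $p_1$. Then $p_2,\dots,p_j$ describes a walk from the root of $\omega'$, and the two walks end at nodes with the same output.
\end{itemize}

In an admissible graph, a solution of $\Pi$ induces an edge labeling that satisfies all nodes. Conversely, suppose that all nodes are satisfied. By induction on the distance, the output that $v$ claims for a node $x$ of its view is the one that $x$ claims for itself. These outputs therefore solve $\Pi$. Isolated nodes of the input graph can be solved at once, so it suffices to find an edge labeling that satisfies all nodes.

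\subsection{Pieces, Witnesses, and Types}

A \emph{piece} is an annotated multigraph with some numbered dangling half-edges, called \emph{stubs}. A stub has a port and an input, and it is labeled like an edge. Pieces are \emph{glued} by joining stubs of different pieces into edges. A piece is \emph{usable} if gluing it to some piece gives an admissible graph.

Two pieces with the same number of stubs are \emph{equivalent} if the same pieces complete them to admissible graphs. Gluing preserves equivalence. For each number of stubs there are finitely many equivalence classes. To see this, note that $\calG$ has finitely many excluded minors~\cite{RS04}, and that the other conditions for admissibility are first-order. Thus admissibility is definable in monadic second-order logic, and every such property has finite index under gluing along a boundary of fixed size~\cite{Cou90}.

Let $N$ be a parameter, to be chosen in Section~\ref{sec:param}, and put $\rho=T(N)+r+2$. The \emph{depth} of a node in a piece is its distance to the nearest node with a stub, or $\infty$ if there is none.

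\begin{definition}[witness]
A \emph{witness} is a piece in which some nodes have a color from $\{1,\dots,N\}$, such that all colored nodes have depth greater than $\rho$, and distinct nodes of the same color are at distance greater than $2\rho$.

An edge is \emph{pinned} if all nodes within distance $\rho-1$ of its ends are colored. Its \emph{pinned label} is obtained by running $\calA$ with parameter $N$ on the subgraph induced by these nodes, with colors as identifiers, and reading off the claims of the two ends. If this run is not legal or does not give two claims, we use a fixed default label.

The \emph{relation} $\Rel(W)$ of a witness $W$ consists of the labelings of its stubs that extend to a labeling of $W$ which satisfies all nodes and agrees with all pinned labels. The \emph{type} of $W$ consists of its equivalence class and its relation.
\end{definition}

Gluing witnesses gives a witness, because a path between colored nodes that uses a new edge is longer than $2\rho$. Nodes with stubs are uncolored, so gluing neither creates nor changes a pinned label. Consequently, \emph{the type of a glued witness depends only on the types of its parts and on the gluing pattern}.

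\begin{lemma}\label{lem:pin}
Let $v$ be a node of a usable witness whose radius-$\rho$ ball is entirely colored. Then all edges at $v$ are pinned, and their pinned labels satisfy $v$.
\end{lemma}
\begin{proof}
The edges are pinned by definition. The ball contains no stubs, and it induces a graph $G'\in\calG_\Delta$ in which the annotations of $v$ and its neighbors are true. Its colors are distinct, so $G'$ has at most $N$ nodes and $\calA$ solves $\Pi$ on it. The subgraph that defines the pinned label of an edge $e$ at $v$ contains the radius-$(T(N)+1)$ ball of every node within distance $r$ of an end of $e$. Hence all pinned labels at $v$ are induced by this one solution on $G'$.
\end{proof}

A witness with at most $N$ nodes can be \emph{saturated}: give all uncolored nodes of depth greater than $\rho$ distinct unused colors. This keeps the underlying piece and all existing pinned labels, so the relation can only shrink. In a saturated usable witness, Lemma~\ref{lem:pin} applies to every node of depth greater than $2\rho$.

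\section{Algorithm for Graphs of Bounded Treewidth}\label{sec:alg}

We first show how to compute clusters (Section~\ref{sec:clusters}) and fix the parameters (Section~\ref{sec:param}). We then reduce a single cluster (Section~\ref{sec:reduce}), and finally assemble and analyze the algorithm (Section~\ref{sec:dist}).

\subsection{The Decomposition into Clusters}\label{sec:clusters}

Let $H=(V,E)$ be a multigraph, and write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A set $X\subseteq V$ is \emph{well-linked} if every partition $X=X_1\cup X_2$ satisfies
\[
e(X_1,X_2)\ge\min\{\out(X_1),\out(X_2)\},\qquad\text{where }\out(X_i)=e(X_i,V\setminus X).
\]
If a partition violates this inequality, then $|\partial X_1|,|\partial X_2|<|\partial X|$. By induction, every set $X$ has a partition into at most $2^{|\partial X|}$ well-linked sets; compare~\cite{Kor25}.

For $S\subseteq E$, let $S_A$ be the set of edges of $S$ with at least one end in $A$. We say that $A$ \emph{separates} $S$ if $|\partial A|<\min\{|S_A|,|S_{V\setminus A}|\}$. We call $H$ \emph{thin} if every set of more than $K$ edges is separated by some vertex set. To \emph{split} a vertex is to replace it by several vertices and distribute its edges among them.

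\begin{lemma}\label{lem:thin}
\begin{enumerate}[label=(\alph*),nosep]
\item Every graph in $\calG_\Delta$ is thin.
\item In a thin multigraph, every well-linked set $X$ has $|\partial X|\le K$. In particular, all degrees are at most $K$.
\item Thinness is preserved by deleting a vertex, splitting a vertex, and contracting a well-linked set to a single vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $|S|>K$. Let each edge of $S$ give weight one to one of its ends, and take a balanced partition $A,Z,B$ as in Section~\ref{sec:prelim}. Then $|\partial A|\le\Delta(k+1)$, while both $|S_A|$ and $|S_{V\setminus A}|$ are at least $|S|/3-\Delta(k+1)>\Delta(k+1)$.

For the other parts we show the following: if $X$ is well-linked, $S$ has no edge inside $X$, and some set $A$ separates $S$, then some set disjoint from $X$ separates $S$. After complementing $A$ if necessary, assume $\out(A\cap X)\le\out(X\setminus A)$. Put
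\[
A'=A\setminus X,\qquad p=e(A\cap X,A'),\qquad q=e(A\cap X,V\setminus(A\cup X)).
\]
Well-linkedness gives $e(A\cap X,X\setminus A)\ge p+q$. Hence
\[
|\partial A'|=|\partial A|-e(A\cap X,X\setminus A)-q+p\le|\partial A|-2q.
\]
Moreover, $|S_{A'}|\ge|S_A|-q$ and $|S_{V\setminus A'}|\ge|S_{V\setminus A}|$. So $A'$ separates $S$.

(b) For $S=\partial X$ and $A\cap X=\emptyset$ we have $S_A\subseteq\partial A$. Thus no set separates $\partial X$, and $|\partial X|\le K$. Single vertices are well-linked.

(c) For deletion, restrict a separating set. For splitting, put all new vertices on the side of the old one. For contraction of $X$, use a separating set disjoint from $X$.
\end{proof}

For an integer $P\ge b$, a \emph{$P$-cluster} is a connected well-linked set of at most $P$ vertices. It is \emph{closed} if its boundary is empty, and \emph{open} otherwise. Every component with at most $P$ vertices is a closed $P$-cluster.

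\begin{lemma}\label{lem:partition}
Let $H$ be thin with treewidth at most $k$, let $P\ge b$, and let $Y$ be a connected set with $\partial Y\ne\emptyset$ or $|Y|>P$. Then $Y$ has a partition into at most $c_0(|\partial Y|+|Y|/P)$ open $P$-clusters, where $c_0=2(b+1)4^b$.
\end{lemma}
\begin{proof}
Take a tree-partition of $H[Y]$ from Lemma~\ref{lem:tp}. Going upwards, mark a bag if it holds, together with the descendants that it reaches through unmarked bags, more than $P$ vertices. This marks at most $|Y|/P$ bags. Also mark all bags that meet $\partial Y$. Then close the marked set under lowest common ancestors, which at most doubles its size. The number $m$ of marked bags satisfies $1\le m\le2(|\partial Y|+|Y|/P)$.

The unmarked bags form at most $bm$ components. Each holds at most $P$ vertices and is adjacent to at most two marked bags. These components and the marked bags partition $Y$ into at most $(b+1)m$ sets, each with at most $P$ vertices and at most $2b$ boundary edges. Partition each of them into at most $4^b$ well-linked sets.

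By the assumptions on $Y$, every nonempty subset of $Y$ with at most $P$ vertices has a nonempty boundary. So the resulting well-linked sets have nonempty boundaries. They are also connected, since otherwise one component and the rest would violate well-linkedness.
\end{proof}

The next proof repeatedly removes small sets with small boundary, as in the partitioning method of~\cite{HKNO09}.

\begin{lemma}\label{lem:cluster}
Let $H$ be thin with treewidth at most $k$, with identifiers of $O(\log n)$ bits, and let $P\ge b$ be a constant. In $O(\log^* n)$ rounds on $H$, one can partition $V(H)$ into $P$-clusters, of which at most $c_0(2K+3)|H|/P$ are open.
\end{lemma}
\begin{proof}
Put $P'=2c_0KP$. We maintain an induced subgraph $H'$, initially $H$. A \emph{candidate} is a connected set $Y$ of $H'$ with $|Y|\le P'$ and at most $|Y|/P$ boundary edges in $H'$.

There are at least $|H'|/(2P')$ candidates. Indeed, each component of $H'$ with at most $P'$ vertices is a candidate. Apply Lemma~\ref{lem:partition}, in $H'$ and with $P'$, to the other components. A resulting part that is not a candidate has fewer than $KP$ vertices by Lemma~\ref{lem:thin}(b). Such parts cover at most $KP\cdot c_0|H'|/P'=|H'|/2$ vertices.

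The intersection graph of the candidates has constant degree. Compute a maximal independent set in it in $O(\log^* n)$ rounds~\cite{Lin92}, and remove the chosen candidates from $H'$. This removes a constant fraction of $H'$. After a constant number of repetitions, at most $|H|/P$ vertices remain, and we make each a set of its own.

We have partitioned $V(H)$ into connected sets of constant size, with at most $(K+1)|H|/P$ edges between them. Each set that is not a closed $P$-cluster now applies Lemma~\ref{lem:partition} in $H$, which takes constant time. Summing the bounds of that lemma proves the claim.
\end{proof}

\subsection{Parameters and Reduced Instances}\label{sec:param}

Fix a constant $a\ge2$; the value $a=2$ suffices for Theorems~\ref{thm:det} and~\ref{thm:rand}. Let $M$ be the number of pairs consisting of an equivalence class of pieces with at most $2b$ stubs and a set of labelings of those stubs. Then $M$ bounds the number of types with at most $2b$ stubs, and it does not depend on $N$. Put
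\[
\ell=bM\,3^{b^3}+1,\qquad \eta=b^{-\ell},\qquad C=2b\ell/\eta,\qquad c_1=Kc_0(2K+3).
\]
Choose $\eps\in(0,1/2]$ so small that
\begin{equation}\label{eq:eps}
(b\ell)^{\eps}(1-\eta)^{1-\eps}\le1-\eta/2,
\end{equation}
and put $\theta=1/(1-\eps)$ and $\kappa=\eps/(2a+2)$. Next choose $\gamma\in(0,1/2]$ so small that
\[
\beta:=1-(\ell+1)b\gamma\ \ge\ 2^{-\kappa/4},
\]
and define $\alpha\in(0,1]$ by $\gamma^\alpha=1/2$. None of these constants depends on $N$.

The remaining parameters depend on $N$ through $\rho$:
\begin{gather*}
L=12\rho,\qquad P=\max\{P_0,\lceil L^{2/(\alpha\kappa)}\rceil\},\qquad J=2\log_2P,\\
D_0=\lceil P^\kappa\rceil,\qquad D=K(2D_0+2),\qquad \Lambda=PL^J.
\end{gather*}
Here $P_0\ge\max\{4,b,2c_1\}$ is an integer, independent of $N$, so large that every $P\ge P_0$ satisfies
\begin{equation}\label{eq:gain}
K(2C+D)(c_1/P)^\eps\le D^{-a}.
\end{equation}
It exists because $D^{a+1}=O(P^{\eps/2})$. Since $\beta^J\ge P^{-\kappa/2}$, we also have
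\begin{equation}\label{eq:far}
(\beta^JD_0)^\alpha\ge P^{\alpha\kappa/2}\ge L.
\end{equation}

Finally, $\log\Lambda=O(\log^2\rho)=o(\log N)$ by our assumption on $T$. Hence there is an $N_0$ such that $\Lambda^{M+1}\le N$ for all $N\ge N_0$. \emph{Fix a constant $N\ge N_0$.} All parameters are now constants, and a cluster means a $P$-cluster.

\begin{lemma}\label{lem:small}
There is an $s$ with $1\le s\le\Lambda^M$ such that every witness with at most $K$ stubs and at most $\Lambda s$ nodes has the same type as a witness with at most $s$ nodes.
\end{lemma}
\begin{proof}
For $j=0,\dots,M+1$, consider the types with at most $K$ stubs that have a witness with at most $\Lambda^j$ nodes. These $M+2$ sets are nested and have at most $M$ elements, so two consecutive ones coincide.
\end{proof}

Fix this $s$, and note that $\Lambda s\le N$.

\begin{definition}[reduced instance]
A \emph{reduced instance} is a thin multigraph $H$ of treewidth at most $k$, together with a witness $W_v$ of at most $s$ nodes for each vertex $v$. The stubs of $W_v$ correspond to the edges at $v$, and gluing all witnesses along $H$ must give an admissible graph. An edge labeling \emph{satisfies} $v$ if the labels at $v$ belong to $\Rel(W_v)$. It is a \emph{solution} if it satisfies all vertices.
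\end{definition}

We speak of \emph{vertices} in reduced instances, and of \emph{nodes} in pieces and in the input graph. The annotated input graph is a reduced instance, with a single uncolored node as each witness.

For $Y\subseteq V(H)$, let $W(Y)$ be obtained by gluing the witnesses of $Y$ along the edges inside $Y$. For a labeling $\lambda$ of some of these edges, let $\Rel(Y,\lambda)$ consist of the labelings of $\partial Y$ that extend to the edges inside $Y$ so as to agree with $\lambda$ and satisfy all vertices of $Y$.

\subsection{Reducing a Cluster}\label{sec:reduce}

A closed cluster $X$ always has a solution. Indeed, $W(X)$ has at most $Ps\le N$ nodes, so we can saturate it and apply Lemma~\ref{lem:pin} to every node.

For the rest of this subsection, let $X$ be an open cluster of a reduced instance, with positive vertex weights $u$. We write $u(U)=\sum_{v\in U}u(v)$ and $\|u\|_\theta=(\sum_{v}u(v)^\theta)^{1/\theta}$. The weight of a vertex will bound the number of nodes that wait for it.

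\subparagraph{Distances.}
For $Y\subseteq X$ and $e,f\in\partial Y$, consider the least number of vertices on a path in $H[Y]$ between the ends of $e$ and $f$, or $\infty$ if there is no such path. Let $d_Y(e,f)$ be the minimum of this number and $D_0$. Suppose that $Y$ is partitioned into parts, and that $e=g_0,\dots,g_m=f$ are edges such that $g_{p-1}$ and $g_p$ lie in the boundary of a part $Y_p$. Concatenating paths gives
\begin{equation}\label{eq:triangle}
d_Y(e,f)\le\sum_{p=1}^m d_{Y_p}(g_{p-1},g_p).
\end{equation}

For $h\ge0$, let
\[
\varphi_h(x)=\min\{L,(\beta^hx)^\alpha\}.
\]
This function is nondecreasing and subadditive in $x$, and nonincreasing in $h$. A witness with stubs $\partial Y$ is \emph{$h$-faithful} for $Y$ if, for all distinct $e,f\in\partial Y$, every path between the nodes carrying $e$ and $f$ has at least $\varphi_h(d_Y(e,f))$ nodes.

Each $W_v$ is $0$-faithful for $\{v\}$. Gluing $h$-faithful witnesses for the parts of a partition of $Y$ gives an $h$-faithful witness for $Y$. To see this, cut a path at the gluing edges, and use subadditivity and~\eqref{eq:triangle}.

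\subparagraph{Spines.}
Take a tree-partition of $H[X]$ from Lemma~\ref{lem:tp} whose root contains the ends of $\partial X$. For a bag $z$, let $X_z$ be the union of $z$ and its descendants. Define the \emph{mass} of a vertex as
\[
\mu(v)=u(v)^\theta+\|u\|_\theta^\theta/|X|.
\]
Then $\mu(X)=2\|u\|_\theta^\theta$, $u(v)\le\mu(v)^{1-\eps}$, and $\mu(v)\ge\mu(X)/(2P)$.

The \emph{spine} of $z$ is the sequence $z=z_0,z_1,\dots,z_q$, where $z_{t+1}$ is a child of $z_t$ that maximizes $\mu(X_{z_{t+1}})$. It ends when $q=\ell$ or when $z_q$ is a leaf. The \emph{side bags} of $z$ are the children of $z_0,\dots,z_{q-1}$ that are not on the spine. There are at most $b\ell$ of them.

Let $h(z)=1$ if $z$ has no side bags. Otherwise, let $h(z)$ be one plus the maximum of $h(y)$ over its side bags $y$. A side bag $y$ has a sibling whose subtree is at least as heavy, so $\mu(X_y)\le\mu(X_z)/2$. It follows that $h(z)\le\log_2P+2\le J$.

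\begin{lemma}[pumping that preserves distances]\label{lem:pump}
For every bag $z$ there are a set $U_z$ with $z\subseteq U_z\subseteq X_z$, a labeling $\lambda_z$ of the edges that meet $X_z\setminus U_z$, and a witness $\widehat W_z$ with stubs $\partial X_z$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $\widehat W_z$ is equivalent to $W(X_z)$ and has at most $L^{h(z)}s|X_z|$ nodes;
\item $\Rel(\widehat W_z)\subseteq\Rel(X_z,\lambda_z)$;
\item $\widehat W_z$ is $h(z)$-faithful for $X_z$;
\item $u(U_z)\le C\mu(X_z)^{1-\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h=h(z)$, so the objects exist for all side bags of $z$.

Suppose first that $q<\ell$. Let $U_z$ consist of the spine bags and the sets $U_y$ of the side bags, and let $\lambda_z$ be the union of the $\lambda_y$. Obtain $\widehat W_z$ by gluing the witnesses $W_v$ of the spine vertices and the witnesses $\widehat W_y$. Then (a)--(c) follow from the properties of gluing. We prove (d) for both cases at the end.

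\subparagraph{Slices.}
Now let $q=\ell$. For $0\le t<\ell$, define the \emph{slice} $S_t=X_{z_t}\setminus X_{z_{t+1}}$. For $0\le t\le\ell$, put $E_t=\partial X_{z_t}$ and number its edges arbitrarily. We have $1\le|E_t|\le b$ and $\partial S_t=E_t\cup E_{t+1}$.

Obtain $\widehat S_t$ by gluing the $W_v$ for $v\in z_t$ and the $\widehat W_y$ for the side bags $y$ that are children of $z_t$. It is equivalent to $W(S_t)$, is $(h-1)$-faithful for $S_t$, and has at most $L^{h-1}s|S_t|$ nodes. For $1\le t\le\ell$, let $A_t$ be obtained by gluing $\widehat S_0,\dots,\widehat S_{t-1}$. Its stubs are $E_0$ followed by $E_t$.

\subparagraph{Marks.}
Fix distinct $e,f\in E_0$ and put $w=d_{X_z}(e,f)$. Define a graph $\Gamma$ on the set $E_0\cup\dots\cup E_\ell$ by joining $g$ and $g'$ if both lie in some $\partial S_t$ and $d_{S_t}(g,g')\le\gamma w$. It has at most $(\ell+1)b$ vertices. If $e$ and $f$ were connected in $\Gamma$, then~\eqref{eq:triangle} would give $w\le(\ell+1)b\gamma w<w$. So they lie in different components. The \emph{mark} of an edge for the pair $(e,f)$ records whether it lies in the component of $e$, in the component of $f$, or in neither.

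The \emph{signature} of $t\in\{1,\dots,\ell\}$ consists of $|E_t|$, the type of $A_t$, and the marks of the numbered edges of $E_t$ for all pairs $(e,f)$. There are at most $bM3^{b^3}<\ell$ signatures. So there are $1\le i<j\le\ell$ with the same signature.

\subparagraph{Construction and proof of (a).}
Let $Q$ be obtained by gluing $\widehat S_i,\dots,\widehat S_{j-1}$, and let $B=W(X_{z_j})$. We write gluing in sequence as a product, matching $E_i$ and $E_j$ by their numberings. Since $A_iQ=A_j$ has the type of $A_i$, the witness $A_iQ^L$ has the type of $A_j$. Hence $A_iQ^LB$ is equivalent to $W(X_z)$, and in particular it is usable. It has at most $L^hs|X_z|\le\Lambda s\le N$ nodes. Let $\widehat W_z$ be its saturation. This proves (a).

Every path from a stub to $B$ crosses all $L$ copies of $Q$, so the nodes of $B$ have depth at least $L>2\rho$. By Lemma~\ref{lem:pin}, all edges at these nodes are pinned, and the pinned labels satisfy them. In particular, we obtain labels for $E_j$ and for the edges of $H$ inside $X_{z_j}$ that satisfy all vertices of $X_{z_j}$.

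Let $\lambda_z$ consist of these labels and of the $\lambda_y$ for the side bags $y$ that are children of $z_0,\dots,z_{j-1}$. Let $U_z$ consist of $z_0,\dots,z_{j-1}$ and the sets $U_y$ of the same side bags.

\subparagraph{Proof of (b).}
Let $x\in\Rel(\widehat W_z)$, and let $x'$ be the labeling of $E_j$ given by $\lambda_z$. Every labeling of $\widehat W_z$ that respects the pinned labels puts $x'$ on the edges entering $B$. Hence $(x,x')\in\Rel(A_iQ^L)=\Rel(A_j)$. By (b) for the side bags, $(x,x')$ extends to a labeling that satisfies $S_0\cup\dots\cup S_{j-1}$ and agrees with their labelings $\lambda_y$. The vertices of $X_{z_j}$ are satisfied by $\lambda_z$. Thus $x\in\Rel(X_z,\lambda_z)$.

\subparagraph{Proof of (c).}
Fix $e$, $f$, and $w$ as above, and consider a path in $\widehat W_z$ between the nodes carrying $e$ and $f$. If it enters $B$, it has at least $L$ nodes and we are done. Otherwise, cut it at the edges between copies of slices. Each resulting segment lies in a copy of some $\widehat S_t$ and runs between two distinct stubs $g,g'$ of that copy. Call $d_{S_t}(g,g')$ its \emph{span}. A segment of span $x$ has at least $\varphi_{h-1}(x)$ nodes. Call it \emph{long} if $x>\gamma w$.

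Because $i$ and $j$ have the same signature, two stubs that are glued together have the same mark for $(e,f)$. A segment that is not long has equal marks at its two ends. As $e$ and $f$ have different marks, there is at least one long segment.

If there are at least two long segments, the number of nodes on the path is at least
\[
2\varphi_{h-1}(\gamma w)\ge\min\{L,\,2\gamma^\alpha(\beta^{h-1}w)^\alpha\}=\varphi_{h-1}(w)\ge\varphi_h(w).
\]

Suppose that there is exactly one, running from $g$ to $g'$ with span $x$. Then $g$ has the mark of $e$, and $g'$ has the mark of $f$. So $\Gamma$ contains a path from $e$ to $g$ and a path from $g'$ to $f$. These lie in different components, so together they have at most $(\ell+1)b$ edges. Now~\eqref{eq:triangle} gives $w\le x+(\ell+1)b\gamma w$, that is, $x\ge\beta w$. The long segment alone has at least $\varphi_{h-1}(\beta w)=\varphi_h(w)$ nodes.

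\subparagraph{Proof of (d).}
In both cases, let $\nu_t$ be the mass of the part of $X_{z_t}$ that lies outside the subtrees of the side bags. We have $\nu_q=\mu(X_{z_q})$. For $t<q$, we have $\nu_t=\mu(z_t)+\nu_{t+1}$ and $\mu(X_{z_{t+1}})\ge(\mu(X_{z_t})-\mu(z_t))/b$. Downward induction gives $\nu_t\ge b^{t-q}\mu(X_{z_t})$. So the subtrees of the side bags have total mass at most $(1-\eta)\mu(X_z)$. By concavity and~\eqref{eq:eps},
\[
\sum_{y\text{ side bag}}\mu(X_y)^{1-\eps}\le(b\ell)^\eps\bigl((1-\eta)\mu(X_z)\bigr)^{1-\eps}\le(1-\eta/2)\,\mu(X_z)^{1-\eps}.
\]
Apart from sets $U_y$, the set $U_z$ contains at most $b\ell$ vertices, each of weight at most $\mu(X_z)^{1-\eps}$. Therefore
\[
u(U_z)\le\bigl(b\ell+C(1-\eta/2)\bigr)\mu(X_z)^{1-\eps}=C\mu(X_z)^{1-\eps}.\qedhere
\]
\end{proof}

We now use faithfulness to make distant boundary edges independent.

\begin{lemma}[cluster reduction]\label{lem:reduce}
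From the open cluster $X$, its witnesses, and its weights, one can compute
\begin{itemize}[nosep]
\item a set $U\subseteq X$ that contains all ends of $\partial X$ in $X$, and a labeling $\lambda$ of the edges that meet $X\setminus U$,
\item a partition $\partial X=F_1\cup\dots\cup F_m$ into nonempty sets, and disjoint connected sets $Z_1,\dots,Z_m\subseteq X$, where $Z_p$ contains the ends of $F_p$ in $X$,
\item witnesses $W^1,\dots,W^m$ with at most $s$ nodes each, where $W^p$ has stubs $F_p$,
\end{itemize}
such that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $u(U)\le2C\|u\|_\theta$ and $|Z_1|+\dots+|Z_m|\le D$.
\item $\Rel(W^1)\times\dots\times\Rel(W^m)\subseteq\Rel(X,\lambda)$.
\item Replacing $W(X)$ by the disjoint union of the $W^p$ in an admissible graph gives an admissible graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pump} to the root bag. This gives $U$, $\lambda$, and a witness with at most $\Lambda s\le N$ nodes, whose saturation we call $W$. We have $u(U)\le C\mu(X)^{1-\eps}\le2C\|u\|_\theta$.

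Consider the balls of radius $D_0$ in $H[X]$ around the at most $K$ ends of $\partial X$. Partition $\partial X$ into sets $F_p$ according to the components of the subgraph that these balls induce. Within a component, the centers of two intersecting or adjacent balls are joined by a path of at most $2D_0+2$ vertices. A spanning tree of such connections gives $Z_p$. In total we use at most $K(2D_0+2)=D$ vertices, which proves (a).

Edges $e,f$ in different sets $F_p$ have $d_X(e,f)=D_0$. Since $W$ is $J$-faithful, \eqref{eq:far} shows that the nodes carrying them are at distance at least $L-1\ge10\rho+2$ in $W$. Let $W^p$ be the part of $W$ induced by the nodes within distance $5\rho$ of the nodes carrying $F_p$. These parts are disjoint and pairwise nonadjacent. All nodes of depth greater than $5\rho$ are deleted, together with their edges.

The deletion changes views only at depth greater than $5\rho-r\ge4\rho$. The new views contain no stubs, so we can correct their annotations inside $W^p$. As $W$ is equivalent to $W(X)$ and $\calG_\Delta$ is closed under deleting nodes, (c) follows. Deletion does not decrease distances, so each $W^p$ is a witness.

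For (b), take for each $p$ a labeling of $W^p$ that satisfies its nodes and respects its pinned labels. Use these labelings on the stubs of $W$ and on all edges with an end of depth at most $2\rho$. All other edges of $W$ are pinned, and we give them their pinned labels.

If an edge has an end of depth at most $2\rho$, all nodes within distance $\rho-1$ of its ends have depth at most $3\rho$. So it is pinned in $W$ if and only if it is pinned in its part $W^p$, and then with the same label. Our labeling thus respects all pinned labels of $W$. It satisfies the nodes of depth at most $2\rho$ by its choice, and all other nodes by Lemma~\ref{lem:pin}. Hence the product of the relations is contained in $\Rel(W)\subseteq\Rel(X,\lambda)$.

Finally, use Lemma~\ref{lem:small} to replace each $W^p$ by a witness of the same type with at most $s$ nodes. This preserves (b) and (c).
\end{proof}

Let $H$ be a reduced instance with positive weights and a partition into clusters. Its \emph{successor} $H^+$ is obtained by deleting the closed clusters and replacing each open cluster by $m$ new vertices, where the $p$-th has the edges $F_p$ and the witness $W^p$.

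\begin{lemma}\label{lem:succ}
The successor $H^+$ is a reduced instance. Every solution of $H^+$ extends to a solution of $H$ that agrees with all labelings $\lambda$ and with any chosen solutions of the closed clusters. Moreover, every reduced instance has a solution.
\end{lemma}
\begin{proof}
Contracting the sets $Z_p$ shows that $H^+$ is a minor of $H$, so its treewidth is at most $k$. It also arises from $H$ by deleting vertices, contracting well-linked sets, and splitting vertices. Contracting one cluster leaves the others well-linked, so $H^+$ is thin by Lemma~\ref{lem:thin}. Admissibility follows from Lemma~\ref{lem:reduce}(c), and the extension property from Lemma~\ref{lem:reduce}(b).

With the clusters of Lemma~\ref{lem:cluster}, we have $|H^+|\le c_1|H|/P\le|H|/2$. The last claim follows by induction on $|H|$.
\end{proof}

\subsection{Distributed Algorithm and Node-Averaged Complexity}\label{sec:dist}

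Let $G$ be the input graph. The algorithm builds reduced instances $H_0=G,H_1,H_2,\dots$, whose edges are edges of $G$. A vertex $v$ of $H_i$ has a weight $u_i(v)$ and a \emph{hub}. The hub is a connected set of at most $D^i$ nodes of $G$ that contains, for each edge at $v$, its end on the side of $v$. The hubs of $H_i$ are disjoint. Thus a round on $H_i$ can be simulated by the hub nodes alone in $O(D^i)$ rounds, with the least identifier in each hub as the identifier of the vertex. In $H_0$, every node is its own hub and has weight $1$.

\subparagraph{The algorithm.}
Phase $i=0,1,\dots$ has four steps.
\begin{enumerate}
\item Partition $H_i$ into clusters by Lemma~\ref{lem:cluster}. Each closed cluster fixes a solution, and its vertices become \emph{done}.

\item Apply Lemma~\ref{lem:reduce} to each open cluster $X$, with the weights $u_i$. Fix the labels $\lambda$, and declare the vertices of $X\setminus U$ done. The components of $H_i[U]$ are called \emph{pending components} of level $i$. Let $H_{i+1}=H_i^+$. The hub of the $p$-th new vertex of $X$ is the union of the hubs of $Z_p$, and its weight is $u_i(U\cup Z_1\cup\dots\cup Z_m)$.

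\item For $j=i,i-1,\dots,0$, consider each pending component of level $j$ that is not done and all of whose boundary edges have fixed labels. It fixes labels for its inner edges that satisfy all its vertices, and these vertices become done.

\item A node of $G$ stops if every vertex of $H_0,\dots,H_{i+1}$ whose hub contains it is done.
\end{enumerate}

An edge is labeled only once, at the highest level at which it occurs. Its two ends in $G$ then learn the label, and they belong to the relevant hubs of all lower levels. Each step involves only hubs of vertices that were not done when the phase began, so stopped nodes are never needed. A done vertex has labels on all its edges. In particular, a node knows its output when it stops.

Step~1 takes $O(D^i\log^* n)$ rounds, and the other steps take $O(D^i)$ rounds. We run all steps on a fixed schedule, so phase $i$ ends after $O(D^i\log^* n)$ rounds in total.

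\begin{lemma}\label{lem:correct}
The labeling required in Step~3 always exists.
\end{lemma}
\begin{proof}
Consider any moment during Step~3 of phase $i$. We show by downward induction on $j\le i+1$ that $H_j$ has a solution which agrees with all labels fixed so far. For $j=i+1$, no label is fixed and Lemma~\ref{lem:succ} applies.

Given such a solution of $H_{j+1}$, extend it by Lemma~\ref{lem:succ} to a solution of $H_j$ that agrees with the labels fixed in Steps~1 and~2 of phase $j$. A boundary edge of a pending component of level $j$ was either labeled in that Step~2 or belongs to $H_{j+1}$. So our solution agrees with the fixed labels on the boundary of every done pending component, and we may substitute the labels which that component chose for its inner edges. This completes the induction. Restricting the resulting solution to a pending component gives the required labeling.
\end{proof}

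By the same induction, every node that has stopped is satisfied. It remains to bound the stopping times.

\begin{lemma}\label{lem:alive}
At most $\|u_i\|_1$ nodes are still running at the start of phase $i$.
\end{lemma}
\begin{proof}
For each open cluster, draw an arrow from every vertex of $U\cup Z_1\cup\dots\cup Z_m$ to every new vertex of that cluster. Then $u_i(v)$ is the number of chains of arrows from $H_0$ to $v$. The claim is clear for phase $0$. We show that a node which does not stop by the end of phase $i$ starts a chain to $H_{i+1}$.

Let $v$ be a vertex of $H_j$, $j\le i$, that starts no chain to $H_{i+1}$. We claim that $v$ is done once Step~3 of phase $i$ has handled level $j$, and we use downward induction on $j$. This is immediate unless $v$ lies in the set $U$ of an open cluster $X$. In that case, $v$ has arrows to all new vertices of $X$, and there is at least one. So $j<i$, and none of them starts a chain to $H_{i+1}$. By induction they are all done. Hence all of $\partial X$ is labeled, and the pending component of $v$ becomes done.

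If a node $x$ lies in the hub of a vertex $v$, there is a chain from $x$ to $v$. So if $x$ starts no chain to $H_{i+1}$, every vertex whose hub contains $x$ has level at most $i$ and starts no such chain either. All these vertices are done, and $x$ stops.
\end{proof}

\begin{lemma}\label{lem:weights}
For any choice of the clusters, $\|u_i\|_1\le\bigl(K(2C+D)\bigr)^i\,|H_i|^\eps\,n^{1-\eps}$.
\end{lemma}
\begin{proof}
An open cluster $X$ of $H_j$ gives at most $K$ new vertices. By Lemma~\ref{lem:reduce}(a), each has weight at most $(2C+D)\,\|u_j|_X\|_\theta$. Summing $\theta$-th powers over the clusters gives $\|u_{j+1}\|_\theta\le K(2C+D)\|u_j\|_\theta$. Also $\|u_0\|_\theta\le n^{1-\eps}$. H\"older's inequality $\|u_i\|_1\le|H_i|^\eps\|u_i\|_\theta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Lemma~\ref{lem:cluster} gives $|H_i|\le(c_1/P)^in$. By Lemmas~\ref{lem:alive} and~\ref{lem:weights} and by~\eqref{eq:gain}, the number of nodes that take part in phase $i$ is at most
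\begin{equation}\label{eq:tail}
n\bigl(K(2C+D)(c_1/P)^\eps\bigr)^i\le nD^{-ai}.
\end{equation}
In particular, all nodes stop, and their outputs solve $\Pi$. Since $a\ge2$, the average stopping time is at most
\[
\sum_{i\ge0}D^{-ai}\cdot O(D^i\log^* n)=O(\log^* n).\qedhere
\]
\end{proof}

\section{Randomization and Worst-Case Guarantees}\label{sec:refine}

\subsection{Constant Node-Averaged Complexity}

The factor $\log^* n$ comes only from the maximal independent sets in Lemma~\ref{lem:cluster}.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
In the proof of Lemma~\ref{lem:cluster}, let each candidate become active with probability $1/2$, independently. Choose an active candidate if no other active candidate intersects it. Each candidate is chosen with constant probability, so a repetition removes a constant fraction of $H'$ in expectation. After a constant number of repetitions, the expected number of remaining vertices is at most $|H|/P$.

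The rest of that proof is unchanged. In $O(1)$ rounds we always obtain a partition into clusters, and the bound on the number of open clusters holds in expectation. Hence $\mathbb{E}|H_i|\le(c_1/P)^in$.

Lemmas~\ref{lem:correct}--\ref{lem:weights} hold for every outcome of the random choices. By Jensen's inequality, $\mathbb{E}[|H_i|^\eps]\le(\mathbb{E}|H_i|)^\eps$, so~\eqref{eq:tail} bounds the expected number of nodes in phase $i$. That phase now ends after $O(D^i)$ rounds. The node-averaged complexity is $\sum_iO(D^{(1-a)i})=O(1)$.
\end{proof}

\subsection{Bounding the Worst Case}

Once few nodes remain, we can afford to run $\calA$ on the whole reduced instance. For this we need witnesses that fit a large value of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Choose $a\ge2$ with $c/(a-1)\le\delta$. We now display the dependence on $N$ by writing $\rho(N)$, $s(N)$, and \emph{$N$-witness}. For $N\ge N_0$, let $\mathcal T(N)$ be the set of types with at most $K$ stubs that have an $N$-witness with at most $s(N)$ nodes. Only finitely many sets $\mathcal T(N)$ exist. So there is a constant $N_1$ such that each of them equals $\mathcal T(N')$ for some $N'$ with $N_0\le N'\le N_1$.

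Recall that identifiers are at most $I$. As $s(N)=N^{o(1)}$, the nodes can agree on an $N=O(I^2)$ with $N\ge N_0$ and $(I+M)s(N)\le N$. They also agree on an $N'$ between $N_0$ and $N_1$ with $\mathcal T(N')=\mathcal T(N)$. All parameters that belong to $N'$, including $D$, are bounded by constants. Let $i$ be the least integer with $D^{(a-1)i}\ge\rho(N)$. Run phases $0,\dots,i-1$ of either algorithm with parameter $N'$.

For each type in $\mathcal T(N)$, fix an $N$-witness with at most $s(N)$ nodes. These witnesses use at most $Ms(N)$ colors in total. Replace each witness of $H_i$ by the fixed one of the same type. The relations do not change, and the glued graph remains admissible. At least $Is(N)$ colors are unused. So we can give every uncolored node a color of its own, computed from the identifier of its vertex and its position in the witness.

Now all edges are pinned. By Lemma~\ref{lem:pin}, the pinned labels give a solution of $H_i$, which can be computed in $O(\rho(N))$ rounds on $H_i$. One last execution of Step~3 completes the labeling, as in Lemma~\ref{lem:correct}.

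This final stage takes $O(D^i\rho(N))$ rounds. By~\eqref{eq:tail}, it adds $O(D^{(1-a)i}\rho(N))=O(1)$ to the node-averaged complexity. We have $\rho(N)=O(\log^cn)$ and $D^i=O(\rho(N)^{1/(a-1)})$. So the total number of rounds is $O(D^i(\rho(N)+\log^* n))=O(\log^{c+\delta}n)$.
\end{proof}

\section{A Lower Bound for Planar Graphs}\label{sec:lower}

We use a binary tree whose levels are joined into paths. The local checkability of such layered trees is a known tool for constructing LCLs~\cite{BBOS20,BCMOS21}. We include a direct proof of what we need.

\subparagraph{The problem.}
Each node has an input bit, and each half-edge is labeled $p$ (parent), $c_0$ or $c_1$ (child), $\sigma$ (successor), or blank. If $v$ has exactly one half-edge labeled $x$, then $x(v)$ denotes the neighbor along it. In the following, an equation includes the assertion that both sides are defined. A node $v$ is \emph{sound} if:
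\begin{enumerate}[label=(\roman*),nosep]
\item none of $p,c_0,c_1,\sigma$ occurs twice at $v$, and $v$ has both children or neither;
\item if $p(v)$ is defined, then $v=c_0(p(v))$ or $v=c_1(p(v))$;
\item if $v$ has children, then $p(c_0(v))=p(c_1(v))=v$ and $\sigma(c_0(v))=c_1(v)$;
\item if $w=\sigma(v)$ is defined, then $v$ and $w$ have equally many child half-edges, and if $v$ has children, then $\sigma(c_1(v))=c_0(w)$.
\end{enumerate}
Each node outputs $0$, $1$, or $\bot$. It may output $\bot$ only if it is unsound or one of its children outputs $\bot$. It may output a bit only if it is sound. This bit must equal its input bit if it has no parent, and must equal the output of its parent if that output is a bit. Writing the bits and outputs of a node on its half-edges makes this an LCL of radius~$2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the upper bound, let $N\ge n$ be the given bound and put $h=\lfloor\log_2N\rfloor+1$. A node outputs $\bot$ if and only if it reaches an unsound node by at most $h$ steps along child half-edges. This respects the rule for $\bot$.

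Suppose that none of $v_0,v_1=p(v_0),\dots,v_h=p(v_{h-1})$ outputs $\bot$. Then all descendants of $v_h$ down to depth $h$ are sound, and by (ii), $v_{h-j}$ is one of those at depth $j$. We claim that the descendants at depth $j\le h$ are $2^j$ distinct nodes, linked in sequence by $\sigma$. Assume this for some $j<h$. One of these nodes has children, so all of them do by (iv). Their children are distinct by (iii), and they are linked in sequence by (iii) and (iv). The claim follows and gives $2^h\le n$, a contradiction.

Thus a node that does not output $\bot$ reaches, within $h$ parent steps, either a node that outputs $\bot$ or a node without a parent. It stops at the first such node. If that node outputs $\bot$, it outputs $0$; otherwise it outputs that node's input bit. This solves the problem in $O(\log N)$ rounds.

For the lower bound, take a complete binary tree of depth $h$, join each level into a path from left to right, and label the half-edges in the natural way. The graph is planar and has maximum degree $5$, and all nodes are sound. By induction from the leaves, no node may output $\bot$. So all nodes must output the input bit of the root.

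Consider two instances that differ only in this bit, and an algorithm that fails with probability at most $1/3$. A leaf has distance $h$ from the root, so its behavior in the first $h-1$ rounds has the same distribution in both instances. If it stops in these rounds with probability $q$, it errs with probability at least $q/2$ in one of them. Hence $q\le2/3$. More than half of the nodes are leaves, so the node-averaged complexity is at least $h/6=\Omega(\log n)$.
\end{proof}

\section{Open Questions}\label{sec:open}

Lemma~\ref{lem:pump} nests logarithmically many pumping steps, and this is the only reason for the hypothesis $2^{o(\sqrt{\log n})}$. Chang's conjecture~\cite{Cha24} would imply a positive answer to the following question.

\begin{oq}
Does Theorem~\ref{thm:det} hold for all LCLs with worst-case complexity $n^{o(1)}$?
\end{oq}

On trees, the deterministic algorithm of~\cite{BBKOS23} also has worst-case complexity $O(\log n)$. Theorem~\ref{thm:worst} loses a factor $\log^\delta n$.

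\begin{oq}
Does Theorem~\ref{thm:worst} hold with $\delta=0$?
\end{oq}

On trees, polynomial worst-case complexity forces polynomial node-averaged complexity~\cite{BBKOS23}. We have not extended this lower bound, so the following remains open.

\begin{oq}
On a minor-closed class of bounded treewidth, is there an LCL whose deterministic node-averaged complexity is both $\omega(\log^* n)$ and $n^{o(1)}$?
\end{oq}

\end{document}
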